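\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On the Invertibility of Averages over Convex Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K\subset\R^n$ be a convex body. The equation $\one_K\ast v=f$ is solvable for every smooth $f$ exactly when $\one_K$ is invertible in the sense of Ehrenpreis. This is known to hold for polytopes and for sufficiently smooth bodies of positive curvature. We decide whether it holds for all convex bodies. The answer is yes in the plane and no in every dimension $n\geq3$, where it fails for typical convex bodies and for some strictly convex bodies with $C^\infty$ boundary. We also determine the exact H\"older regularity under which positive curvature implies invertibility. The counterexamples come from small perturbations of the boundary that annihilate any given number of moments of an oscillatory integral.
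\end{abstract}

\section{Introduction}
Given a convex body $K\subset\R^n$, can the integrals of a function over the translates of $K$ be prescribed arbitrarily? In other words, does the equation
\begin{equation}\label{main}
\one_K\ast v(x)=\int_K v(x-y)\,dy=f(x)
\end{equation}
have a smooth solution $v$ for every smooth $f$? For means over spheres this kind of question goes back at least to John \cite{john}, and it is still studied in various settings; see \cite{cgk,devaraj,oy} and the references therein.

Solving \eqref{main} is a problem of division by the entire function $\widehat{\one}_K$. Ehrenpreis \cite{ehr} and H\"ormander \cite{hor62} showed that the zeros of this function are not in themselves an obstruction. What is needed is that every ball of radius $A\log(2+|\xi|)$ centred at a point $\xi\in\R^n$ contain a point where $|\widehat{\one}_K|>(A+|\xi|)^{-A}$, for a fixed $A$. One then says that $\one_K$ is \emph{invertible}. This is also equivalent to the existence of a fundamental solution of \eqref{main}.

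Two classes of convex bodies have long been known to satisfy this condition. For polytopes it follows from the work of Berenstein and Dostal \cite{bd1,bd2} on singular supports of convolutions. For sufficiently smooth bodies of positive curvature it follows from the asymptotic formula of Hlawka and Herz \cite{hlawka,herz}. More recently, lower bounds for $\widehat{\one}_K$ were obtained for planar bodies by Brandolini and Travaglini \cite{bt}, and for smooth bodies of finite type in any dimension by Brandolini, Colzani and Travaglini \cite{bct}. Without positive curvature, however, those bounds involve averages over ranges of frequencies of size comparable to $|\xi|$, which are much too long to decide invertibility. To our knowledge the question for general convex bodies has remained open in every dimension $n\geq 2$, although we know of no published conjecture in either direction.

The answer turns out to depend on the dimension. We first prove the following result (Theorem \ref{plane}).\par\medskip
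{\it The indicator function of every planar convex body is invertible. In fact $|\widehat{\one}_K|\geq c(1+|\xi|)^{-2}$ at some point within a fixed distance of any $\xi\in\R^2$.}\par\medskip
In higher dimensions neither convexity nor smoothness is enough (Theorems \ref{typical} and \ref{smooth}).\par\medskip
{\it Let $n\geq3$. For a typical convex body $K\subset\R^n$, in the sense of Baire category, $\one_K$ is not invertible. There is also an origin-symmetric, strictly convex body with $C^\infty$ boundary whose indicator function is not invertible. Both statements hold as well for the surface measure of $\partial K$ in place of $\one_K$.}\par\medskip
For such a body \eqref{main} has no fundamental solution, and averaging over the translates of $K$ turns some non-smooth distribution of compact support into a $C^\infty$ function.

The curvature of our smooth example vanishes at two points. If the curvature is positive everywhere, there is a sharp regularity threshold (Theorem \ref{threshold}).\par\medskip
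{\it Let $n\geq3$ and $s\geq2$. All convex bodies in $\R^n$ with $C^s$ boundary and positive curvature have invertible indicator functions if and only if $s>2$ and $s\geq(n+1)/2$.}\par\medskip
Let us indicate how the counterexamples arise. It is easy to create one zero of $\widehat{\one}_K$ at a high frequency, by adding a small ripple of that frequency to the boundary. The difficulty is to make $\widehat{\one}_K$ extremely small on a whole $n$-dimensional ball by moving a hypersurface, while keeping it convex. We reduce this to finitely many moment conditions. A slow ripple makes these conditions independent, and a fast one then solves them exactly. The fast ripple changes the curvature by a relative amount $\mu^{(3-n)/2}$, where $\mu$ is a large parameter. In the critical dimension $n=3$ we make this amount small by spreading the ripple over many scales.

Several ingredients have well-known precedents. The concavity of the chord length was used to estimate $\widehat{\one}_K$ in the plane by Podkorytov \cite{pod} and in \cite{bt}. Imaginary shifts of logarithmic size are a standard device in \cite[Chapter XVI]{hor2}. Correcting a defect by successively faster oscillations is familiar from Nash's work \cite{nash}.

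Section 2 contains the background material. The positive results are proved in Sections 3 and 4. Section 5 solves the moment problem, and Section 6 applies the solution to construct non-invertible bodies.

\section{Notation and preliminary results}
\subsection{Notation}
We set $d=n-1$ and write $x=(x',x_n)$, $\xi=(\xi',\xi_n)$ with $x',\xi'\in\R^d$. The Fourier transform of $u\in\mathcal{E}'(\R^n)$ is $\widehat u(\zeta)=u(e^{-ix\cdot\zeta})$, $\zeta\in\C^n$. For non-integer $s$, the symbol $C^s$ denotes the usual H\"older class. The Hessian of $f$ is $D^2f$, and we measure it in the operator norm.

A convex body is a compact convex set with non-empty interior. It is of class $C^s_+$, $2\leq s\leq\infty$, if its boundary is a $C^s$ hypersurface with everywhere positive Gaussian curvature. We denote by $\sigma_K$ the surface measure of $\partial K$.

\subsection{Invertible distributions}
We use the following theorem of Ehrenpreis and H\"ormander; see \cite{ehr,hor62} and \cite[Sections 16.3 and 16.5]{hor2}.

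\begin{theorem}\label{eh}
For $u\in\mathcal{E}'(\R^n)$ the following conditions are equivalent.
\begin{itemize}
\item[(a)] There is $A>0$ such that for every $\xi\in\R^n$
\[
\sup\{|\widehat u(\zeta)|:\ \zeta\in\R^n,\ |\zeta-\xi|<A\log(2+|\xi|)\}>(A+|\xi|)^{-A}.
\]
\item[(b)] The same holds with $\zeta\in\C^n$ in place of $\zeta\in\R^n$.
\item[(c)] Convolution with $u$ is surjective on $C^\infty(\R^n)$.
\item[(d)] Convolution with $u$ is surjective on $\mathcal{D}'(\R^n)$.
\item[(e)] There is $E\in\mathcal{D}'(\R^n)$ with $u\ast E=\delta$.
\item[(f)] If $v\in\mathcal{E}'(\R^n)$ and $u\ast v\in C^\infty$, then $v\in C^\infty$.
\end{itemize}
\end{theorem}
Such a $u$ is called invertible. If $u\neq0$, it is enough to check (a) or (b) for large $|\xi|$, since $A$ can be increased.

\subsection{The space of convex bodies}\label{space}
With the Hausdorff metric, the convex bodies in $\R^n$ form a locally compact space, hence a Baire space. A property is \emph{typical} if it holds on a dense $G_\delta$ set. The bodies of class $C^\infty_+$ are dense, and the measures $\one_K\,dx$ and $\sigma_K$ depend weakly continuously on $K$; see \cite[Sections 1.8, 3.4 and 4.2]{schneider}.

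Let $u_K$ stand either for $\one_K$ or for $\sigma_K$. For an integer $N\geq1$, let $\cU_N$ be the set of convex bodies $K$ for which there is $\xi\in\R^n$ with
\begin{equation}\label{un}
\max_{\eta\in\R^n,\ |\eta|\leq N\log(2+|\xi|)}|\widehat u_K(\xi+\eta)|<(N+|\xi|)^{-N}.
\end{equation}
If $K_j\to K$, then $\widehat u_{K_j}\to\widehat u_K$ locally uniformly, so $\cU_N$ is open. Moreover \eqref{un} contradicts condition (a) for every $A\leq N$. Hence
\begin{equation}\label{crit}
K\in\bigcap_{N\geq1}\cU_N\quad\Longrightarrow\quad u_K\text{ is not invertible.}
\end{equation}

\section{The case of planar bodies}
Here the required lower bound follows from an inequality involving only three frequencies.

\begin{theorem}\label{plane}
Let $K\subset\R^2$ be a convex body with area $|K|$, and let $\Delta$ be its width in the direction of a unit vector $\omega$. For every even integer $k\geq2$,
\begin{equation}\label{three}
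\max_{j\in\{k-1,k,k+1\}}j^2\,\big|\widehat{\one}_K(j\pi\omega/\Delta)\big|\geq\frac{|K|}{\pi}.
\end{equation}
Consequently there are $c,C>0$, depending only on $K$, such that
\begin{equation}\label{planelow}
\max_{|\eta|\leq C}|\widehat{\one}_K(\xi+\eta)|\geq c(1+|\xi|)^{-2},\qquad\xi\in\R^2,
\end{equation}
and $\one_K$ is invertible.
\end{theorem}

\begin{proof}
Translate $K$ so that $x\cdot\omega$ ranges over $[0,\Delta]$ on $K$. For $0\leq t\leq\pi$, let $a(t)$ be $\Delta/\pi$ times the length of the chord $K\cap\{x\cdot\omega=t\Delta/\pi\}$. Then $a$ is concave, and
\[
\int_0^\pi a(t)\,dt=|K|,\qquad \widehat{\one}_K(j\pi\omega/\Delta)=\int_0^\pi a(t)e^{-ijt}\,dt .
\]
The function $\phi(t)=(1-\cos kt)(1-\sin t)$ is non-negative, and $\phi=\phi'=0$ at $0$ and $\pi$. Therefore $\int_0^\pi a\phi''\,dt\leq0$. This follows from two integrations by parts if $a$ is smooth, and in general by approximating $a$ with its Bernstein polynomials, which are concave. Since
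\[
\phi''=\sin t+k^2\cos kt-\tfrac12(k+1)^2\sin(k+1)t+\tfrac12(k-1)^2\sin(k-1)t,
\]
we see that $\int_0^\pi a(t)\sin t\,dt$ is at most twice the left-hand side of \eqref{three}.

On $[0,\pi/2]$ both $a(t)+a(\pi-t)$ and $\sin t$ are non-decreasing. Chebyshev's integral inequality gives
\[
\int_0^\pi a(t)\sin t\,dt=\int_0^{\pi/2}\big(a(t)+a(\pi-t)\big)\sin t\,dt\geq\frac2\pi|K|,
\]
which proves \eqref{three}. Given $\xi=|\xi|\omega$, choose an even $k\geq2$ within distance $2$ of $|\xi|\Delta/\pi$. As $\Delta$ lies between two positive constants independent of $\omega$, we obtain \eqref{planelow}.
\end{proof}

\begin{remark}\rm
The exponent $2$ in \eqref{planelow} is optimal, as one sees by taking a square and $\xi$ along a diagonal.
\end{remark}

\section{The case of positive curvature}
\begin{theorem}\label{positive}
Let $n\geq3$, $s>2$ and $s\geq(n+1)/2$. If $K\subset\R^n$ is of class $C^s_+$, then $\one_K$ is invertible.
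\end{theorem}

\begin{proof}
We may assume $s<\infty$. We check condition (b) of Theorem \ref{eh} at $\xi=\lambda\omega$, where $|\omega|=1$ and $\lambda$ is large. By the compactness of $\partial K$, all the estimates below are uniform in $\omega$.

After a rigid motion, $\omega=e_n$ and the lowest point of $K$ is the origin. Over a ball of fixed radius, the lower boundary is the graph of a function $f$ with
\[
f(0)=0,\quad\nabla f(0)=0,\quad\|f\|_{C^s}\leq C,\quad C^{-1}I\leq D^2f\leq CI.
\]
Let $Q$ be the quadratic Taylor polynomial of $f$ at $0$. The volume $c_\omega$ of $\{Q\leq1\}$ lies between two positive constants. Let $S(t)$ be the $d$-dimensional volume of $K\cap\{x_n=t\}$, which for small $t$ is the volume of $\{f\leq t\}$. Set
\[
E(t)=S(t)-c_\omega t^{d/2}\quad(t\geq0),\qquad \beta=\min\{1,s-2\}>0.
\]
We claim that for small $r>0$
\begin{equation}\label{scaled}
\|E(r^2\,\cdot)\|_{C^s[1/4,4]}\leq Cr^{d+\beta}.
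\end{equation}
Indeed, the function $e_r(y)=r^{-2}f(ry)-Q(y)$ vanishes at $0$ together with its gradient, and $D^2e_r(y)=D^2f(ry)-D^2f(0)$. Hence its $C^s$ norm on any fixed ball is $O(r^\beta)$. For $\theta\in S^{d-1}$ and $t\in[1/4,4]$, let $\rho=\rho(t,\theta)>0$ solve
\[
Q(\theta)\rho^2+e_r(\rho\theta)=t.
\]
Then $\rho$ stays in a fixed compact subset of $(0,\infty)$, on which the derivative of the left-hand side has a positive lower bound. By the inverse function theorem $\rho(\cdot,\theta)$ is bounded in $C^s$. Thus $e_r(\rho(\cdot,\theta)\theta)=O(r^\beta)$ in $C^s$, and
\[
\rho^d=Q(\theta)^{-d/2}\big(t-e_r(\rho\theta)\big)^{d/2}=Q(\theta)^{-d/2}t^{d/2}+O(r^\beta)\quad\text{in }C^s[1/4,4].
\]
Since $S(r^2t)=d^{-1}r^d\int_{S^{d-1}}\rho^d\,d\theta$, this proves \eqref{scaled}.

Now put $\tau=H\log\lambda$ and $z=\tau+i\lambda$, with a constant $H>0$ to be chosen. We have
\begin{equation}\label{laplace}
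\widehat{\one}_K\big((\lambda-i\tau)e_n\big)=c_\omega\Gamma(\tfrac d2+1)\,z^{-d/2-1}+\int_0^\infty E(t)e^{-zt}\,dt.
\end{equation}
Take $0\leq\psi\in C_c^\infty((1/4,4))$ with $\sum_{j\in\mathbb Z}\psi(4^jt)=1$ for $t>0$. Fix $j_0$ such that \eqref{scaled} holds for $r=2^{-j}$, $j\geq j_0$. For these $r$ the function $E(r^2t)\psi(t)e^{-\tau r^2t}$ has $C^s$ norm at most $Cr^{d+\beta}e^{-\tau r^2/8}$. The decay of Fourier transforms of $C^s$ functions and the assumption $s\geq d/2+1$ give
\begin{align*}
\Big|\int E(t)\psi(t/r^2)e^{-zt}\,dt\Big|&\leq Cr^{d+2+\beta}e^{-\tau r^2/8}(1+\lambda r^2)^{-s}\\
&\leq C\lambda^{-d/2-1}r^\beta e^{-\tau r^2/8}.
\end{align*}
The sum over $j\geq j_0$ is $o(\lambda^{-d/2-1})$ by dominated convergence, because $\tau\to\infty$. The remaining part of the integral in \eqref{laplace} is supported in $t\geq4^{-j_0}$. Since $|E(t)|\leq C(1+t^{d/2})$, that part is $O(\lambda^{-n})$ if $H=4^{j_0}n$.

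Thus \eqref{laplace} has modulus at least $c\lambda^{-(n+1)/2}$ for large $\lambda$. Undoing the translation multiplies the modulus by at least $e^{-C\tau}=\lambda^{-CH}$, and (b) follows.
\end{proof}

\section{Oscillatory integrals with vanishing moments}
The next result is the main step in our construction. Let $\cP_M$ be the space of complex polynomials $P(y,t)$ of degree at most $M$ in $(y,t)\in\R^d\times\R$.

\begin{proposition}\label{moments}
Let $d\geq2$, and let $\varphi\in C^\infty(\R^d)$ be real-valued with exactly one critical point $y_0$, which is non-degenerate. Let $B$ be an open ball centred at $y_0$, and let $\chi\in C_c^\infty(\R^d)$ equal $1$ on $B$. Suppose that $W_\mu\to1$ in $C^\infty(\R^d\times\R^d)$ as $\mu\to\infty$.

Given $M\in\mathbb N$ and $\eps>0$, for every sufficiently large $\mu$ there is a real-valued $w\in C_c^\infty(B)$ such that
\begin{equation}\label{vanish}
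\int\chi(y)\,W_\mu\big(y,\mu^{-1}\nabla w(y)\big)\,P\big(y,w(y)\big)\,e^{-i(\mu\varphi(y)+w(y))}\,dy=0
\end{equation}
for all $P\in\cP_M$, and
\begin{equation}\label{wbounds}
\|D^2w\|_\infty\leq\eps\mu,\qquad\|w\|_{C^s}\leq C_s(1+\mu^{s-d/2})\quad(s\geq0),
\end{equation}
with $C_s$ independent of $\mu$.
\end{proposition}

The weight $W_\mu$ is needed only for surface measures.

\begin{proof}
We may assume that $y_0=0$, $\varphi(0)=0$ and $B=\{|y|<\rho\}$. By stationary phase \cite[Theorems 7.7.1 and 7.7.5]{hor1} there is a constant $\gamma\neq0$, depending only on $\varphi$, such that
\begin{equation}\label{sp}
\int a(y)e^{-i\mu\varphi(y)}\,dy=\gamma\mu^{-d/2}a(0)+O(\mu^{-d/2-1}),
\end{equation}
uniformly for $a$ in bounded subsets of $C_c^\infty(\R^d)$.

The operator $\partial_t-i$ is bijective on $\cP_M$. Put $\widetilde P=(\partial_t-i)^{-1}P$, so that
\begin{equation}\label{prim}
\partial_t(\widetilde Pe^{-it})=Pe^{-it}.
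\end{equation}
Define an element $\ell\neq0$ of the dual space $\cP_M^*$ by $\ell(P)=\widetilde P(0,0)$. Its value does not change if $P(y,t)$ is replaced by $P(\kappa y,t)$, $\kappa>0$. We fix a norm on $\cP_M^*$ and proceed in four steps.\par\medskip

{\it 1) The slow perturbation.} Choose a real $g_0\in C_c^\infty(\{\rho/2<|y|<\rho\})$ which equals $e^{y_1}$ on a small open ball $U$. If $P(y,e^{y_1})$ vanishes on $U$, then $P=0$. Hence the linear map
\begin{equation}\label{onto}
C_c^\infty(U)\to\cP_M^*,\qquad a\longmapsto\Big(P\mapsto\int a(y)P(y,g_0(y))\,dy\Big),
\end{equation}
is surjective. Let $a_0$ be a preimage of $\ell$. For an integer $J\geq1$ set
\[
g(y)=\sum_{j=0}^{J-1}g_0(2^jy),\qquad a_*(y)=\frac1J\sum_{j=0}^{J-1}2^{jd}a_0(2^jy).
\]
The terms of each sum are supported in disjoint annuli. By the dilation invariance of $\ell$,
\begin{equation}\label{astar}
\int a_*(y)P(y,g(y))\,dy=\frac1J\sum_{j=0}^{J-1}\int a_0(y)P(2^{-j}y,g_0(y))\,dy=\ell(P).
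\end{equation}
If $d\geq3$ we take $J=1$. If $d=2$, the bound $|\nabla\varphi(y)|\leq C|y|$ on $B$ gives $|a_*||\nabla\varphi|^2\leq C/J$, with $C$ independent of $J$. In that case we fix $J$ so large that
\begin{equation}\label{choiceJ}
2|\gamma|\,|a_*|\,|\nabla\varphi|^2\leq\eps/2.
\end{equation}
From now on constants may depend on $J$.

We have $g=g_0$ on $U$. By \eqref{onto} and \eqref{astar}, completing $\ell$ to a basis, we obtain a complex-linear map $R:\cP_M^*\to C_c^\infty(B)$, independent of $\mu$, such that
\begin{equation}\label{rightinv}
R\ell=a_*,\qquad\int (Rc)(y)P(y,g(y))\,dy=c(P)\quad(c\in\cP_M^*,\ P\in\cP_M).
\end{equation}\par\medskip

{\it 2) The fast perturbation.} For $c\in\cP_M^*$ and $\mu\geq1$ put
\[
h_c=2\,\mathrm{Re}\big((Rc)\,e^{i(\mu\varphi+g)}\big),\qquad w_c=g+h_c .
\]
The map $c\mapsto h_c$ is real-linear, and $|h_c|+\mu^{-1}|\nabla h_c|\leq C|c|$. Define $\Phi:\cP_M^*\to\cP_M^*$ by
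\[
\Phi(c)(P)=\int\chi\,W_\mu(y,\mu^{-1}\nabla w_c)\,\widetilde P(y,w_c)\,e^{-i(\mu\varphi+w_c)}\,dy .
\]
If $\Phi(c)=0$, then $w_c$ satisfies \eqref{vanish}. Since $g$ vanishes near $0$, formula \eqref{sp} gives
\begin{equation}\label{phi0}
\Phi(0)=\gamma\mu^{-d/2}(\ell+o(1))\qquad(\mu\to\infty).
\end{equation}

Regard $\Phi$ as a smooth map of real vector spaces, and differentiate it at $c$ in a direction $\dot c$. Use \eqref{prim}, the bounds on $h_c$ and $h_{\dot c}$, and the convergence $W_\mu\to1$. For fixed $P$ we get, uniformly for $|c|\leq1$,
\[
(D\Phi(c)\dot c)(P)=\int h_{\dot c}\,P(y,g)\,e^{-i(\mu\varphi+g)}\,dy+\big(O(|c|)+o(1)\big)|\dot c|.
\]
By \eqref{rightinv} the integral equals
\[
\dot c(P)+\int\overline{R\dot c}\;P(y,g)\,e^{-2i(\mu\varphi+g)}\,dy,
\]
and the last term is $O(\mu^{-d/2}|\dot c|)$ by \eqref{sp}. Therefore
\begin{equation}\label{dphi}
\|D\Phi(c)-I\|\leq C|c|+o(1),\qquad|c|\leq1.
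\end{equation}\par\medskip

{\it 3) Solution of the moment equations.} By \eqref{phi0} and \eqref{dphi}, for large $\mu$ the map $c\mapsto c-\Phi(c)$ has Lipschitz constant at most $1/2$ on the ball $|c|\leq2|\Phi(0)|$, and it maps this ball into itself. Its fixed point $c_\mu$ is a zero of $\Phi$. Moreover \eqref{dphi} gives $0=\Phi(0)+c_\mu+o(|c_\mu|)$, so that
\begin{equation}\label{cmu}
c_\mu=-\gamma\mu^{-d/2}(\ell+o(1)).
\end{equation}
We take $w=w_{c_\mu}$.\par\medskip

{\it 4) The estimates.} By \eqref{cmu}, $\|h_{c_\mu}\|_{C^s}\leq C_s\mu^{s-d/2}$ for integer $s\geq0$, and then for all $s\geq0$ by interpolation. This proves the second estimate in \eqref{wbounds}. For the first, observe that
\[
\mu^{-1}D^2w=-2\mu\,\mathrm{Re}\big((Rc_\mu)e^{i(\mu\varphi+g)}\big)\,\nabla\varphi\otimes\nabla\varphi+O(\mu^{-1}).
\]
Using \eqref{cmu} and $R\ell=a_*$, we find that uniformly in $y$
\[
\mu^{-1}|D^2w|\leq2|\gamma|\,\mu^{1-d/2}|a_*|\,|\nabla\varphi|^2+o(1).
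\]
If $d\geq3$ this tends to $0$. If $d=2$ it is at most $\eps/2+o(1)$ by \eqref{choiceJ}.
\end{proof}

\section{Non-invertible convex bodies}
Throughout this section $n\geq3$. We fix one of the two choices $u_K=\one_K$, $u_K=\sigma_K$, and use the corresponding open sets $\cU_N$ of Section \ref{space}.

\subsection{Bodies with homogeneous caps}
\begin{definition}
For an integer $m\geq1$, let $\cK_m$ be the class of convex bodies $K$ with $C^\infty$ boundary and the following properties.
\begin{itemize}
\item[(i)] Each of $K$ and $-K$ coincides, after a translation, with a set $\{x_n\geq Q(x')^m\}$ in a neighbourhood of the origin. Here $Q$ is a positive definite quadratic form, possibly different for $K$ and $-K$. The two corresponding points of $\partial K$ are called the poles.
\item[(ii)] The Gaussian curvature is positive away from the poles.
\end{itemize}
\end{definition}
The poles are the only points of $\partial K$ with a vertical normal. Bodies in $\cK_1$ are of class $C^\infty_+$.

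Let $p\in C_c^\infty(\R^d)$ be small and supported close to $0$, and suppose that $Q^m+p$ is convex. Replacing the graph of $Q^m$ by that of $Q^m+p$ produces a compact, connected, locally convex set, hence a convex body. We call $K'$ an \emph{$(s,\eps)$-modification} of $K$ if it is obtained by doing this at both poles, with functions $p$ supported in $\{|x'|\leq\eps\}$ and satisfying $\|p\|_{C^s}\leq\eps$. When $K=-K$ we always use the same function at both poles, so that $K'=-K'$.

\begin{proposition}\label{caps}
The class $\cK_1$ is dense in the space of convex bodies and contains an origin-symmetric body. For every $\eps>0$, every $K\in\cK_m$ has an $(m,\eps)$-modification in $\cK_{m+1}$.
\end{proposition}

\begin{proof}
Near its lowest point, a $C^\infty_+$ body is a translate of the epigraph of a function $f=Q+O(|x'|^3)$ with $Q$ positive definite. Take $\theta\in C_c^\infty(\R^d)$ equal to $1$ near $0$, and replace $f$ by $f-\theta(x'/r)(f-Q)$. The change is $O(r)$ in $C^2$, so the curvature stays positive for small $r$. Doing the same at the highest point gives a body in $\cK_1$. This proves density, and starting from a ball gives a symmetric example.

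For the last statement we may assume $Q(x')=|x'|^2$, after a linear change of $x'$. Choose a smooth function $\kappa$ on $[0,\infty)$ with $\kappa'>0$ on $(0,\infty)$, such that $\kappa(t)=(2m+2)t^{2m+1}$ near $0$ and $\kappa(t)=2mt^{2m-1}$ for $t\geq1$. Put
\[
G(y)=1+\int_1^{|y|}\kappa(t)\,dt.
\]
Then $G(y)=|y|^{2m}$ for $|y|\geq1$, $G(y)=G(0)+|y|^{2m+2}$ near $0$, and $D^2G$ is positive definite away from $0$. Replace $|x'|^{2m}$ by $r^{2m}G(x'/r)$. The change is supported in $|x'|\leq r$ and is $O(r^m)$ in $C^m$.
\end{proof}

\subsection{Making the Fourier transform small on a ball}
\begin{proposition}\label{step}
Let $K\in\cK_m$, $N\geq1$, $\eps>0$ and $s\geq0$. Assume one of the following:
\[
{\rm (A)}\ \ s\leq m;\qquad{\rm (B)}\ \ m=1,\ s<\tfrac{n+1}2;\qquad{\rm (C)}\ \ m=1,\ s=2.
\]
Then $K$ has an $(s,\eps)$-modification $K'\in\cK_m\cap\cU_N$.
\end{proposition}

\begin{proof}
In cases (A) and (C) put $b=1$. In case (B) choose $b\geq1$ so large that $b\min\{1,\frac{n+1}2-s\}>s-2$. Fix an integer $L>N(b+2m)$. For small $r>0$ set
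\[
\mu=r^{-b},\qquad\lambda=\mu r^{-2m},\qquad\xi_r=(-\mu r^{-1},0,\ldots,0,\lambda).
\]
Then $|\xi_r|\sim r^{-b-2m}$ and $\xi_r/|\xi_r|\to e_n$ as $r\to0$. For every small $r$ we shall construct an $(s,\eps)$-modification $K'\in\cK_m$ such that
\begin{equation}\label{goal}
|\widehat u_{K'}(\xi_r+\eta)|\leq Cr^L\qquad\text{for }\eta\in\R^n,\ |\eta|\leq r^{-1/2},
\end{equation}
with $C$ independent of $r$. This implies \eqref{un} for small $r$.\par\medskip

{\it 1) Construction of $K'$.} We describe the modification at the lower pole. The one at the upper pole is obtained by applying the same construction to $-K$, with the same $r$.

Write $q=Q^m$ and $\varphi(y)=q(y)-y_1$. The function $\varphi$ is strictly convex and tends to $+\infty$ at infinity, so it has exactly one critical point $y_0$. Clearly $y_0\neq0$, and $D^2q$ is positive definite away from $0$. Let $B$ be the ball with centre $y_0$ and radius $|y_0|/2$, and let $\chi\in C_c^\infty(\R^d)$ equal $1$ for $|y|\leq2|y_0|$. If $u_K=\one_K$, put $W_\mu=1$. If $u_K=\sigma_K$, put
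\[
W_\mu(y,v)=\big(1+r^{4m-2}|\nabla q(y)+v|^2\big)^{1/2}.
\]
Let $w$ be given by Proposition \ref{moments}, with $M=4mL$ and with a small fixed $\eps'>0$ in place of $\eps$. Define
\[
p(x')=\lambda^{-1}w(x'/r),\qquad f=q+p.
\]
Then
\begin{align*}
\nabla f(ry)&=r^{2m-1}\big(\nabla q(y)+\mu^{-1}\nabla w(y)\big),\\
D^2f(ry)&=r^{2m-2}\big(D^2q(y)+\mu^{-1}D^2w(y)\big).
\end{align*}
We take $\eps'$ smaller than the least eigenvalue of $D^2q$ on $\overline B$. Then $D^2f$ is positive definite away from $0$. Since $p$ is supported in $rB$, it vanishes near $0$, and the modified body $K'$ belongs to $\cK_m$.

By \eqref{wbounds},
\[
\|p\|_{C^s}\leq Cr^{2m-s}\big(\mu^{-1}+\mu^{s-(n+1)/2}\big).
\]
In cases (A) and (B) this tends to $0$ with $r$, by the choice of $b$. In case (C) the same estimate gives $\|p\|_{C^1}\to0$, while $\|D^2p\|_\infty\leq\eps'$. So in all cases $K'$ is an $(s,\eps)$-modification, provided that first $\eps'$ and then $r$ are small enough.\par\medskip

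{\it 2) Localization at the poles.} Let $\xi=\xi_r+\eta$ with $|\eta|\leq r^{-1/2}$. If $\nu$ is the outer unit normal, the divergence theorem gives
\[
-i\xi_n\widehat{\one}_{K'}(\xi)=\int_{\partial K'}\nu_n\,e^{-ix\cdot\xi}\,d\sigma_{K'}.
\]
Thus for either choice of $u_K$ we have to estimate an integral over $\partial K'$. Split it with cut-off functions near the poles that do not depend on $r$. The part away from the poles is an integral over a fixed smooth hypersurface with no vertical normals. It decreases rapidly in a conic neighbourhood of $e_n$, so it is $O(r^L)$.

Up to a factor of modulus one, the lower cap contributes
\[
I=\int\theta(x')V(x')\,e^{-i(x'\cdot\xi'+\xi_nf(x'))}\,dx'.
\]
Here $\theta\in C_c^\infty(\R^d)$ equals $1$ near $0$, and $V=1$ or $V=(1+|\nabla f|^2)^{1/2}$ according to the choice of $u_K$. Up to such a factor, the upper cap contributes the complex conjugate of the corresponding integral for $-K'$. It is therefore enough to prove that $I=O(r^L)$.

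Substitute $x'=ry$. Then $V(ry)=W_\mu(y,\mu^{-1}\nabla w(y))$, and the phase becomes $\mu\varphi(y)+w(y)+T(y,w(y))$, where
\[
T(y,t)=r\eta'\cdot y+r^{2m}\eta_nq(y)+\lambda^{-1}\eta_nt.
\]
This is a polynomial of degree at most $2m$ whose coefficients are $O(r^{1/2})$. Write $I=r^d(I_0+I_1)$ by inserting the factors $\chi(y)$ and $1-\chi(y)$.\par\medskip

{\it 3) The inner integral.} On the support of $\chi$ we have $\theta(ry)=1$ for small $r$, and $w$ is bounded uniformly in $r$. Hence, at the points $(y,w(y))$ in question,
\[
e^{-iT}=\sum_{k<2L}\frac{(-iT)^k}{k!}+O(r^L).
\]
The sum belongs to $\cP_M$, so its contribution vanishes by \eqref{vanish}. Thus $I_0=O(r^L)$.\par\medskip

{\it 4) The outer integral.} On the support of $1-\chi$ we have $w=0$, and the phase is $\mu\phi$ with
\[
\phi(y)=(1+\eta_n/\lambda)q(y)-y_1+r\mu^{-1}\eta'\cdot y.
\]
By homogeneity and compactness, $|\nabla\varphi(y)|\geq c|y|^{2m-1}$ for $|y|\geq2|y_0|$. The coefficients of $\phi-\varphi$ tend to $0$ with $r$. So in this region, for small $r$,
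\[
|\nabla\phi(y)|\geq\tfrac c2|y|^{2m-1},\qquad|\partial^\alpha\phi(y)|\leq C_\alpha|y|^{2m-|\alpha|}.
\]
The amplitude $a(y)=(1-\chi(y))(\theta V)(ry)$ satisfies $|\partial^\alpha a(y)|\leq C_\alpha|y|^{-|\alpha|}$ uniformly in $r$. Indeed, on its support $V$ is computed from the fixed function $q$, and $r\leq C/|y|$. Integrating by parts $k$ times with the operator $i\mu^{-1}|\nabla\phi|^{-2}\nabla\phi\cdot\nabla$, we get
\[
|I_1|\leq C_k\mu^{-k}\int_{|y|\geq2|y_0|}|y|^{-2mk}\,dy.
\]
For $k\geq\max\{L,d\}$ this is $O(r^L)$, which proves \eqref{goal}.
\end{proof}

\subsection{The main results}
\begin{theorem}\label{typical}
Let $n\geq3$. For a typical convex body $K\subset\R^n$, neither $\one_K$ nor $\sigma_K$ is invertible.
\end{theorem}

\begin{proof}
By Propositions \ref{caps} and \ref{step}, with $m=1$ and $s=0$, each open set $\cU_N$ is dense, for either choice of $u_K$. Now apply Baire's theorem and \eqref{crit}.
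\end{proof}

\begin{theorem}\label{smooth}
Let $n\geq3$, and let $u_K$ be $\one_K$ or $\sigma_K$.
\begin{itemize}
\item[(i)] There is an origin-symmetric, strictly convex body $K\subset\R^n$ with $C^\infty$ boundary, and with positive curvature away from two points, such that $u_K$ is not invertible.
\item[(ii)] If $s=2$ or $2<s<(n+1)/2$, there is an origin-symmetric body $K\subset\R^n$ of class $C^s_+$ such that $u_K$ is not invertible.
\end{itemize}
\end{theorem}

\begin{proof}
Start from a symmetric body $K_0\in\cK_1$. Its lower boundary is the graph of a function $f_0$ over a small closed ball $D$, which we take to be centred at the lower pole's projection; we use that centre as the origin for $x'$. We construct symmetric bodies $K_j\in\cU_j$, $j\geq1$, by successive modifications at the poles. Each $K_j$ is determined by the corresponding function $f_j$ on $D$, and the poles always project to the same points.

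For (i), suppose that $K_{j-1}\in\cK_j$. Apply Proposition \ref{caps}, and then case (A) of Proposition \ref{step} with $m=j+1$ and $s=j$. This gives $K_j\in\cK_{j+1}\cap\cU_j$ with
\[
\|f_j-f_{j-1}\|_{C^j}\leq\eps_j,\qquad\operatorname{supp}(f_j-f_{j-1})\subset\{|x'|\leq\eps_j\},
\]
where $\eps_j>0$ is as small as we like. For (ii), apply case (B) or (C) of Proposition \ref{step} to $K_{j-1}\in\cK_1$. This gives $K_j\in\cK_1\cap\cU_j$ with the same properties, but with the $C^s$ norm in place of the $C^j$ norm.

In both cases take $\eps_1$ smaller than the radius of $D$. Once $K_j$ has been constructed, choose $\eps_{j+1}\leq\eps_j/2$ so small that every convex body at Hausdorff distance at most $2\eps_{j+1}$ from $K_j$ belongs to $\cU_j$. Then $K_j$ converges to a symmetric convex body $K\in\bigcap_j\cU_j$, and $u_K$ is not invertible by \eqref{crit}.

Let $f=\lim f_j$. In case (i) the convergence is in $C^\infty(D)$. Near any point other than $0$ the sequence $f_j$ is eventually constant, so $D^2f$ is positive definite there. Hence $\partial K$ is smooth and has positive curvature away from the poles; in particular it contains no segment. In case (ii) the convergence is in $C^s(D)$, and $\|f-f_0\|_{C^s}\leq2\eps_1$. If $\eps_1$ is small enough, $D^2f$ is positive definite on all of $D$, and $K$ is of class $C^s_+$.
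\end{proof}

Combining Theorem \ref{positive} with Theorem \ref{smooth}(ii), we obtain the threshold.

\begin{theorem}\label{threshold}
Let $n\geq3$ and $s\geq2$. The indicator function of every convex body of class $C^s_+$ in $\R^n$ is invertible if and only if $s>2$ and $s\geq(n+1)/2$.
\end{theorem}

\begin{remark}\rm
Using several bodies at once does not help in the typical case. For $m=b=1$ the frequency $\xi_r$ does not depend on the body, and \eqref{goal} can be achieved for every small $r$. The proof of Theorem \ref{typical} therefore applies to $k$-tuples, for any $k$: for a typical $(K_1,\ldots,K_k)$ and every $N$, condition \eqref{un} holds for all the $K_i$ with a common $\xi$. Fourier transforms of compactly supported distributions grow at most polynomially on $\R^n$. It follows that no sum $\sum_i\one_{K_i}\ast E_i$ with $E_i\in\mathcal{E}'(\R^n)$ is invertible, and in particular no such sum equals $\delta$.
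\end{remark}

\end{document}
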